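\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\L{\mathcal L}
\def\PP{\mathcal P}
\def\UU{\mathcal U}
\def\dcl{\operatorname{dcl}}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\eq{\mathrm{eq}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Dividing lines and imaginaries in derivation-like theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be derivation-like, in the sense of Le\'on S\'anchez and Mohamed, with respect to a theory $T_0$ and an arbitrary independence relation. Suppose its model companion $T_+$ eliminates quantifiers, as it does when $T_0\subseteq T_+$. We prove that every dividing line given by a self-similar configuration passes from $T_0$ to $T_+$. This covers NIP, NTP$_2$ and every NSOP$_n$. We also transfer NSOP, distality and rosiness, and we prove a relative elimination of imaginaries which settles two conjectures on generic derivations. Without quantifier elimination none of these dividing lines transfers.
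\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A derivation extends uniquely to separable algebraic extensions and to free composita. Le\'on S\'anchez and Mohamed \cite{LSM} made these two facts into the definition of a theory $T$ being \emph{derivation-like} with respect to a theory $T_0$ and a ternary relation $\ind^0$. Their main theorems transfer stability, simplicity, NSOP$_1$ and rosiness from $T_0$ to the model companion $T_+$ of $T$. Each proof verifies a criterion in the style of Kim and Pillay, and each has its own side conditions. For stability, models of $T_+$ must have $\dcl_0$-closure a model of $T_0$. For simplicity and NSOP$_1$ the proofs assume $T_0\subseteq T$. For rosiness, both $T_0$ and $T_+$ must eliminate imaginaries.

\smallskip

More is known for generic derivations on algebraically bounded fields. Fornasiero and Terzo \cite{FT1,FT2} transfer stability, simplicity, NIP and distality. Kaplan and Kesting \cite{KK} transfer NTP$_2$ and NATP for one derivation. For non-commuting derivations, Kim \cite{Kim} transfers a large family of dividing lines, including those in (2) below. Fornasiero, Kaplan and Matthews \cite{FKM} obtain rosiness from geometric elimination of imaginaries in $T_+$, and ask whether that hypothesis can be dropped.

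\smallskip

In this paper we move witnesses of dividing lines directly from $T_+$ to $T_0$, so that no Kim--Pillay criterion is needed. The method applies to every configuration which is \emph{self-similar}, meaning that it is reproduced when each of its points is replaced by a copy of the whole (Definition~\ref{config}). As in \cite{LSM}, we take $T_0$ to have quantifier elimination.

\begin{theorem}\label{A}
Let $T$ be derivation-like with respect to $(T_0,\ind^0)$, where $\ind^0$ is any independence relation. Suppose $T_+$ eliminates quantifiers, which is automatic if $T_0\subseteq T_+$. Then every self-similar configuration exhibited in $T_+$ is exhibited in $T_0$. Each of the following passes from $T_0$ to $T_+$:
\begin{enumerate}
\item stability, simplicity, NIP, NTP$_1$, NTP$_2$, and NSOP$_n$ for each $n\geq1$;
\item NATP, NCTP, NBTP, NWP, NGP, and NPM$^{(k)}$, NIP$_k$, NFOP$_k$ for each $k\geq 2$;
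\item NSOP, distality and rosiness.
\end{enumerate}
\end{theorem}

All of these properties except distality pass to reducts, so for them the theorem is an equivalence when $T_0\subseteq T_+$. To our knowledge the cases of NSOP$_n$ for $n\geq4$, of NSOP, and of rosiness with no assumption on imaginaries are new even for one generic derivation. The same tools describe the imaginaries of $T_+$.

\begin{theorem}\label{B}
Suppose moreover that $T_0\subseteq T_+$ and that $\ind^0$ has the intersection property. Then every imaginary of $T_+$ is interdefinable with an imaginary of $T_0$.
\end{theorem}

\begin{corollary}\label{C}
Let $T_0$ be a complete algebraically bounded theory of fields of characteristic zero, possibly with extra structure. Let $T_+$ be its expansion by finitely many generic derivations, commuting or not. Then Theorem~\ref{A} applies, and:
\begin{enumerate}
\item $T_+$ eliminates imaginaries down to the sorts of $T_0^{\eq}$;
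\item if $T_0$ is rosy, then $T_+$ has geometric elimination of imaginaries.
\end{enumerate}
\end{corollary}

By (1), elimination of imaginaries and its weak and geometric forms pass from $T_0$ to $T_+$. This gives the transfer conjectured by Fornasiero and Terzo \cite[Conjecture 3.7]{FT2}, which was known for certain topological fields \cite{CKP,FT2}. Part (2) is the conjecture stated in the introduction of \cite{FKM}.

\smallskip

One would like to remove the hypothesis of quantifier elimination from Theorem~\ref{A}. This is impossible.

\begin{theorem}\label{D}
Let $S$ be any complete one-sorted theory. There are a stable $T_0$ with quantifier elimination and a theory $T$, derivation-like with respect to $T_0$ and forking independence, whose model companion $T_+$ exists and interprets $S$. Moreover, $\dcl_0(M)\models T_0$ for all $M\models T_+$.
\end{theorem}

Thus Theorem 1.1 and Corollary 3.7(3) of \cite{LSM} are false as stated when $T_0\not\subseteq T_+$. The examples in that paper are unaffected, and Theorem~\ref{A} together with Corollary~\ref{forking} gives a corrected statement. We also show that self-similarity, local character of $\ind^0$, and the intersection property cannot be omitted from our theorems. We do not determine exactly which configurations transfer.

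\medskip

\noindent{\bf Conventions.} Assertions about dividing lines and imaginaries in $T_+$ refer to each of its completions. Structures may be empty. Numbered references to \cite{LSM} follow the arXiv version.

\section{Preliminaries}

In this section we work in the monster model $\UU$ of a complete theory. An \emph{independence relation} is an invariant ternary relation satisfying normality, monotonicity, base monotonicity, transitivity, symmetry, full existence, finite character and local character \cite{Ad09}, \cite[Definition 2.1]{LSM}. We do not assume anti-reflexivity. The axioms imply that $A\ind_CB$ gives $\acl(AC)\ind_CB$. A family is \emph{independent over $C$} if each member is independent over $C$ from the union of the others. It suffices to check each member against its predecessors in some linear order. The \emph{intersection property} says that for algebraically closed $C_1,C_2\subseteq B$,
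\[
A\ind_{C_1}B\ \text{ and }\ A\ind_{C_2}B\quad\Longrightarrow\quad A\ind_{C_1\cap C_2}B.
\]
The following facts are standard in substance; compare \cite{Ad09}.

\begin{lemma}\label{basic}
Let $\ind$ be an independence relation.
\begin{enumerate}
\item If $(A_i)_{i<\mu}$ is independent over $C$, and $\mu$ is regular and large enough in terms of $|B|$, then $B\ind_CA_{\geq j}$ for some $j<\mu$.
\item If an infinite sequence is independent over $C$ and indiscernible over $BC$, then its union is independent from $B$ over $C$.
\item If $\tp(A/BC)$ is finitely satisfiable in $C$, then $A\ind_CB$.
\item The intersection of two independence relations is an independence relation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By invariance, the cardinal in local character is bounded in terms of $|B|$. Local character and base monotonicity give $j$ with $B\ind_{CA_{<j}}A_{\geq j}$. Since $A_{\geq j}\ind_CA_{<j}$, symmetry and transitivity finish the proof.

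(2) Stretch the sequence, and apply (1), invariance and finite character.

(3) Take a long $C$-independent sequence $(B_i)$ of realisations of $\tp(B/C)$. Realising a global $C$-invariant extension of $\tp(A/BC)$, we find $A'$ with $A'B_i\equiv_CAB$ for all $i$. Now use (1).

(4) For local character take the union of the two bases. For full existence, take a long sequence of $C$-conjugates of $A$ which is independent for the first relation. Move it over $C$ so that it is independent from $B$ for the second, and apply (1). The other axioms are immediate.
\end{proof}

Our configurations are a variant of the patterns studied in \cite{Bai,DM,Kim}, in which relations may involve several points. Related product and self-similarity conditions for classes of finite structures appear in \cite{GPS}.

\begin{definition}\label{config}
A \emph{configuration} $\PP$ consists of:
\begin{itemize}
\item nonempty sets $X$ of \emph{points} and $I$ of \emph{indices};
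\item finitely many relations $R\subseteq X^{n_R}\times I$, with $n_R\geq 1$, such that the points in each tuple of $R$ are distinct;
\item a set of \emph{forbidden conditions} $F(i_1,\dots,i_s)$, with $i_t\in I$. Here $F(y_1,\dots,y_s)$ comes from a fixed finite list of formulas, each of the form $\exists x_1\dots x_r$ followed by a conjunction of atoms $R(x_{l_1},\dots,x_{l_n},y_t)$ with $l_1,\dots,l_n$ distinct.
\end{itemize}
Given formulas $\varphi_R(x^1,\dots,x^{n_R},y)$, let $F^\varphi$ be the result of substituting $\varphi_R$ for $R$ in $F$. The $\varphi_R$ \emph{exhibit} $\PP$ if there are tuples $(a_u)_{u\in X}$ and $(b_i)_{i\in I}$ such that $\varphi_R(a_{u_1},\dots,a_{u_n},b_i)$ holds whenever $(u_1,\dots,u_n,i)\in R$, and $F^\varphi(b_{i_1},\dots,b_{i_s})$ fails whenever $F(i_1,\dots,i_s)$ is forbidden. A \emph{morphism} of configurations is a pair of maps, on points and on indices, preserving relations and forbidden conditions.

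For an ordinal $\alpha>0$, the \emph{lexicographic power} $\PP^\alpha$ has points $X^\alpha$ and indices $X^{<\alpha}\times I$. The tuple $(\sigma_1,\dots,\sigma_n,(\tau,i))$ lies in $R$ if, for some $(u_1,\dots,u_n,i)\in R$, each $\sigma_l$ extends $\tau^\frown u_l$. We forbid $F((\tau,i_1),\dots,(\tau,i_s))$ whenever $\PP$ forbids $F(i_1,\dots,i_s)$. We call $\PP$ \emph{self-similar} if every finite part of $\PP^2$ has a morphism to $\PP$.
\end{definition}

For example, SOP$_n$ for $n\geq3$ is given by $(\omega,<)$ with one index and with the $n$-cycle forbidden. This is self-similar because a lexicographic product of linear orders is a linear order.

\begin{lemma}\label{power}
Formulas which exhibit a self-similar $\PP$ exhibit every $\PP^\alpha$.
\end{lemma}

\begin{proof}
By compactness it suffices to map each finite part of $\PP^\alpha$ to $\PP$. The indices of such a part occupy finitely many levels, and deleting the other coordinates maps it to some $\PP^n$. In $\PP^{n+1}$, the points and indices beginning with a given $u\in X$ form a copy of $\PP^n$. Applying the inductive hypothesis in each copy, we map any finite part of $\PP^{n+1}$ to $\PP^2$, and from there to $\PP$.
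\end{proof}

We use two facts about rosiness. The second unwinds its definition by finiteness of the local thorn ranks.

\begin{fact}[\cite{On,EO,Ad09}]\label{rosy} \
\begin{enumerate}
\item In a rosy theory, thorn independence is an independence relation on $\UU^{\eq}$. If $A$ and $B$ are thorn independent over $C$, then $\acl^{\eq}(AC)\cap\acl^{\eq}(BC)=\acl^{\eq}(C)$.
\item In a non-rosy theory there are $k<\omega$, formulas $\delta(x,y)$ and $\theta(y,z)$ with $x,z$ real and $y$ imaginary, and tuples $c_\tau$, $e_{\tau,u}$ $(\tau\in\omega^{<\omega}$, $u\in\omega)$ as follows. For each $\tau$, the $e_{\tau,u}$ are distinct solutions of $\theta(y,c_\tau)$, and $\{\delta(x,e):\ \models\theta(e,c_\tau)\}$ is $k$-inconsistent. For each $\sigma\in\omega^\omega$, the set $\{\delta(x,e_{\sigma|n,\sigma(n)}):n<\omega\}$ is consistent.
\end{enumerate}
\end{fact}

Finally, we need indiscernible sequences with the smallest possible kernel. The next lemma is close to Hanson's results on total Morley sequences \cite{Han}. We give a direct proof.

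\begin{lemma}\label{kernel}
Let $E=\acl^{\eq}(E)$ be small, let $C=E\cap\UU$, and let $a$ be a real tuple. There is an $E$-indiscernible sequence $(a_i)_{i\in\mathbb Q}$ in $\tp(a/E)$ with $\acl(Ca_{<0})\cap\acl(Ca_{>0})=C$.
\end{lemma}

\begin{proof}
Call a sequence $(a_i)_{i<\alpha}$ in $\tp(a/E)$ \emph{good} if for every small real tuple $B$ there is $B'\equiv_EB$ with
\begin{equation}\label{good}
\acl(Ca_{<i})\cap\acl(Ca_{\geq i}B')=C\qquad\text{for all }i<\alpha.
\end{equation}
For a fixed element $c$, the condition $c\notin\acl(Ca_{\geq i}B')$ is a partial type in $B'$. So the union of a chain of good sequences is good, by compactness.

Let $(a_i)_{i<\alpha}$ be good and let $B$ be given. By Neumann's separation lemma, there are arbitrarily many $E$-conjugates of $aB$ whose algebraic closures over $C$ pairwise meet in $C$. Apply goodness to the concatenation of more than $|\acl(Ca_{<\alpha})|$ of them. One of the resulting conjugates $a'B'$ satisfies $\acl(Ca_{<\alpha})\cap\acl(Ca'B')=C$. With $a_\alpha=a'$, condition \eqref{good} then holds for all $i\leq\alpha$. There are boundedly many choices for $\tp(a'/Ea_{<\alpha})$, and one of them works for every $B$, since otherwise we could concatenate a counterexample for each choice. Hence every good sequence has a good proper extension.

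Now extract an $E$-indiscernible sequence from a sufficiently long good one, using Erd\H os--Rado. The type of each finite subsequence occurs in the good sequence, so the required equality holds.
\end{proof}

\section{Main results}

We work with the following data:
\begin{itemize}
\item possibly many-sorted languages $\L_0\subseteq\L$, and $\kappa=|\L|+\aleph_0$;
\item a complete $\L_0$-theory $T_0$ with quantifier elimination, and an independence relation $\ind^0$ on its monster model $\UU_0$;
\item an $\L$-theory $T\supseteq T_0^\forall$ with a model companion $T_+\supseteq T$, and a monster model $\UU_+\leq_{\L_0}\UU_0$ of a completion of $T_+$.
\end{itemize}
The decorations $0$ and $+$ indicate where types and closures are computed.

\begin{definition}[{\cite[Definition 3.1]{LSM}}]\label{like}
The theory $T$ is \emph{derivation-like} with respect to $(T_0,\ind^0)$ if the following holds. Let $A,B\models T^\forall$ be $\L_0$-substructures of $\UU_0$. Let $C$ be a common $\L$-substructure which is relatively $\acl_0$-closed in both, with $A\ind^0_CB$. Then:
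\begin{enumerate}
\item[(i)] some $M\models T$ with $M\leq_{\L_0}\UU_0$ has $A$ and $B$ as $\L$-substructures;
\item[(ii)] for any such $M$, every $\L_0$-substructure $D$ between $\langle A,B\rangle_{\L_0}$ and $\acl_0(AB)\cap M$ is an $\L$-substructure of $M$, and no other expansion of $D$ to a model of $T^\forall$ extends both $A$ and $B$.
\end{enumerate}
\end{definition}

\begin{remark}\label{qe}
If $T$ is derivation-like and $T_0\subseteq T_+$, then $T_+$ eliminates quantifiers, by the argument of \cite[Lemma 3.6]{LSM}. Indeed, place two models $K,L\models T_+$ with a common substructure $A$ inside $\UU_0$. Both contain $\acl_0(A)$, and by (ii) they induce the same $\L$-structure on it. Move $L$ so that it is independent from $K$ over $\acl_0(A)$. Then (i) amalgamates $K$ and $L$ over $A$, and model completeness gives $K\equiv_AL$.
\end{remark}

\begin{assumption}
For the rest of this section, $T$ is derivation-like with respect to $(T_0,\ind^0)$ and $T_+$ eliminates quantifiers.
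\end{assumption}

A \emph{base} is a small $\acl_+$-closed set $C\subseteq\UU_+$. It is an $\L$-substructure, and $\acl_0(C)\cap\UU_+=C$ because $T_0$ eliminates quantifiers. We use Definition~\ref{like} only through the next two lemmas, whose proofs follow arguments in \cite[\S3]{LSM}.

\begin{lemma}\label{realise}
Let $C\subseteq B\subseteq\UU_+$ be small, with $C$ a base, and let $A$ be a small tuple from $\UU_+$. If $A'\equiv^0_CA$ and $A'\ind^0_CB$, then there is $A''$ in $\UU_+$ with $A''\equiv^+_CA$ and $A''\equiv^0_BA'$.
\end{lemma}

\begin{proof}
Let $K\prec\UU_+$ be small and contain $A$ and $B$. Choose $K'$ with $A'K'\equiv^0_CAK$ and $K'\ind^0_{CA'}B$, so that $K'\ind^0_CB$. Moving $A'K'$ over $B$, we may assume $K'\ind^0_CK$. Copy the $\L$-structure of $K$ to $K'$. By (i), $K$ and $K'$ lie in a small model of $T$ inside $\UU_0$, which extends to a small $N\models T_+$. Both are elementary in $N$. Take an elementary embedding $j:N\to\UU_+$ over $K$, and put $A''=j(A')$. Then $A''\equiv^+_CA$, and $A''\equiv^0_BA'$ by quantifier elimination in $T_0$.
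\end{proof}

\begin{lemma}\label{unique}
Let $A_1,\dots,A_n\leq_\L\UU_+$ contain a base $C$ and be independent over it. Then $D=\langle A_1,\dots,A_n\rangle_{\L_0}$ is an $\L$-substructure of $\UU_+$. If an $\L_0$-embedding $\sigma:D\to\UU_+$ over $C$ is an $\L$-embedding on each $A_i$, then it is $\L$-elementary.
\end{lemma}

\begin{proof}
By induction we may assume $n=2$. By invariance, $\sigma(A_1)\ind^0_C\sigma(A_2)$. So $D$ and $\sigma(D)$ are $\L$-substructures, by (ii). By the uniqueness in (ii), the $\L$-structure pulled back from $\sigma(D)$ is that of $D$. Thus $\sigma$ is an $\L$-embedding, and $T_+$ eliminates quantifiers.
\end{proof}

For a base $C$, let $\nabla_Ca$ be the tuple of all $t(a)$, where $t$ ranges over the $\L(C)$-terms and the $C$-definable functions with finite image contained in $C$. It enumerates $\langle Ca\rangle_\L$. We omit $C$ when it is clear. If $C$ is a model, the functions $t$ include characteristic functions of all $C$-definable sets, so $\tp_0(\nabla a/C)$ determines $\tp_+(a/C)$. Since $T_0$ eliminates quantifiers, an $\L_0$-formula about $\nabla a$, evaluated in $\UU_0$, amounts to an $\L(C)$-formula about $a$.

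\begin{definition}
A sequence $\bar a=(a_i)_{i<\omega}$ in $\UU_+$ is \emph{Morley over} a base $C$ if it is $C$-indiscernible and $\nabla\bar a=(\nabla_Ca_i)_{i<\omega}$ is $\ind^0$-independent over $C$. We then call $\tp_+(\bar a/C)$ a \emph{Morley type}.
\end{definition}

For generic derivations, every formula is an $\L_0$-formula in the jets of its arguments. In the abstract setting we obtain this along Morley sequences.

\begin{lemma}\label{uniform}
Let $\pi$ be a Morley type over $C$ and $\varphi(x^1,\dots,x^n,y)$ an $\L(C)$-formula. Let $q(y)$ be a complete type over $C$; if $C$ is a model, $q$ may instead be empty. There is an $\L_0(C)$-formula $\psi$ such that
\[
\UU_+\models\varphi(a^1_0,\dots,a^n_0,b)\iff\UU_0\models\psi(\nabla a^1_0,\dots,\nabla a^n_0,\nabla b)
\]
whenever $b\models q$ and $\bar a^1,\dots,\bar a^n\models\pi$ are mutually indiscernible over $Cb$. If $n=1$, then for all $\bar a\models\pi$ and $b\models q$, the formulas $\varphi(a_i,b)$ and $\psi(\nabla a_i,\nabla b)$ agree for all but finitely many $i$.
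\end{lemma}

\begin{proof}
The types $\tp_+(a^1_0,\dots,a^n_0,b/C)$ arising in this way form a closed set. On it, the map to $\tp_0(\nabla a^1_0,\dots,\nabla a^n_0,\nabla b/C)$ is continuous. By Lemma~\ref{basic}(2), the tuples $\nabla a^1_0,\dots,\nabla a^n_0,\nabla b$ are independent over $C$. Each $\tp_+(a^l_0/C)$ is fixed by $\pi$, and $\tp_+(b/C)$ is fixed by $q$ or by $\tp_0(\nabla b/C)$. So the map is injective, by Lemma~\ref{unique}. It is therefore a homeomorphism onto a closed set, and this gives $\psi$.

If the last assertion failed, we could extract a $Cb$-indiscernible realisation of $\pi$ from the infinitely many disagreements.
\end{proof}

The next lemma supplies the Morley sequences. Its role is comparable to that of the $n$-variable theorem in \cite{Kim}. Put $\lambda=(2^\kappa)^+$.

\begin{lemma}\label{local}
Let $X\neq\emptyset$, and let $(Z_\tau)_{\tau\in X^{<\lambda}}$ be nonempty sets of finite tuples of a fixed sort from $\UU_+$, decreasing along branches. There are a node $\tau$, a model $M\prec\UU_+$ of size at most $\kappa$, and a Morley type over $M$ which is finitely satisfiable in $Z_{\tau^\frown u}$ for every $u\in X$.
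\end{lemma}

\begin{proof}
Suppose not. There are at most $2^\kappa$ Morley types over a given $M$. Using one step for each, we can extend any node to a node $\tau$ such that none of them is finitely satisfiable in $Z_\tau$. We can therefore build a continuous elementary chain $(M_\xi)_{\xi<\kappa^+}$ of models of size at most $\kappa$, increasing nodes $\tau_\xi$, and tuples $d_\xi\in Z_{\tau_\xi}$ lying in $M_{\xi+1}$, such that no Morley type over $M_\xi$ is finitely satisfiable in $Z_{\tau_\xi}$.

Let $N=\bigcup_\xi M_\xi$. Let $\mathfrak p$ be the global limit type of the $d_\xi$ along an ultrafilter containing all tails of $\kappa^+$, and choose $a_i\models\mathfrak p|Na_{<i}$ for $i<\omega$. Then $\bar a$ is $N$-indiscernible and $\tp_+(\bar a/N)$ is finitely satisfiable in every $Z_{\tau_\xi}$. By Lemma~\ref{basic}(3), the $\nabla_Na_i$ are independent over $N$.

A closure argument gives $\xi$ such that every formula over $M_\xi a_0$ with a solution in $N$ has one in $M_\xi$. The same holds for each $a_i$, so $\nabla_{M_\xi}a_i\ind^0_{M_\xi}N$ by Lemma~\ref{basic}(3) and symmetry. By transitivity $\bar a$ is Morley over $M_\xi$. This contradicts the choice of $\tau_\xi$.
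\end{proof}

\begin{theorem}\label{transfer}
Every self-similar configuration exhibited in $T_+$ is exhibited in $T_0$.
\end{theorem}

\begin{proof}
Let the formulas $\varphi_R$ exhibit $\PP$. By Lemma~\ref{power} they exhibit $\PP^\lambda$, say with tuples $a_\sigma$ and $b_{\tau,i}$. Apply Lemma~\ref{local} to $Z_\tau=\{a_\sigma:\sigma\supseteq\tau\}$, obtaining $\tau$, $M$ and a Morley type $\pi$. Put $b_i=b_{\tau,i}$.

If $(u_1,\dots,u_n,i)\in R$, then $\varphi_R(x^1,\dots,x^n,b_i)$ holds throughout $Z_{\tau^\frown u_1}\times\dots\times Z_{\tau^\frown u_n}$. By compactness there are $\bar a^u\models\pi$, for $u\in X$, such that
\begin{equation}\label{box}
\models\varphi_R(a^{u_1}_{j_1},\dots,a^{u_n}_{j_n},b_i)\quad\text{for all }(u_1,\dots,u_n,i)\in R\text{ and }j_1,\dots,j_n<\omega.
\end{equation}
By Ramsey's theorem we may take these sequences mutually indiscernible over $M$ and all the $b_i$.

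Let $\psi_R$ be given by Lemma~\ref{uniform} with $q$ empty, and let $\pi_0=\tp_0(\nabla\bar a/M)$ for $\bar a\models\pi$. For $\theta\in\pi_0$ and $m<\omega$ put
\[
\chi_R(\bar X^1,\dots,\bar X^n,Y)\ =\ \bigwedge_{l\leq n}\theta(\bar X^l)\ \wedge\bigwedge_{j_1,\dots,j_n<m}\psi_R(X^1_{j_1},\dots,X^n_{j_n},Y).
\]
By \eqref{box}, $\chi_R(\nabla\bar a^{u_1},\dots,\nabla\bar a^{u_n},\nabla b_i)$ holds whenever $(u_1,\dots,u_n,i)\in R$, for every choice of $\theta$ and $m$. It remains to deal with the forbidden conditions.

\medskip

\textbf{Claim.} For each $F(y_1,\dots,y_s)$ in the finite list there are $\theta$ and $m$ such that, for all $c_1,\dots,c_s$ in $\UU_+$,
\[
\UU_0\models F^\chi(\nabla c_1,\dots,\nabla c_s)\quad\Longrightarrow\quad\UU_+\models F^\varphi(c_1,\dots,c_s).
\]
\noindent\textit{Proof of claim.} We may assume that each quantified variable $x_1,\dots,x_r$ of $F$ occurs in an atom. If the claim fails, saturation of $\UU_+$ gives one tuple $\bar c$ which is a counterexample for all $\theta$ and $m$. Let $\mu$ be a large regular cardinal. By compactness there are sequences $(A^l_j)_{j<\mu}$ in $\UU_0$, for $l\leq r$, whose increasing $\omega$-subsequences realise $\pi_0$, and such that
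\begin{equation}\label{atoms}
\models\psi_R(A^{l_1}_{j_1},\dots,A^{l_n}_{j_n},\nabla c_t)
\end{equation}
for every atom $R(x_{l_1},\dots,x_{l_n},y_t)$ of $F$ and all $j_1,\dots,j_n$.

Put $B=\bigcup_t\nabla c_t$. Each sequence is independent over $M$. By Lemma~\ref{basic}(1) we can choose in turn an $\omega$-subsequence $\bar A^l$ of the $l$-th sequence with $\bar A^l\ind^0_MB\bar A^1\dots\bar A^{l-1}$. Applying Lemma~\ref{realise} $r$ times gives $\bar d^1,\dots,\bar d^r\models\pi$ in $\UU_+$ with
\[
\nabla\bar d^1\dots\nabla\bar d^r\equiv^0_B\bar A^1\dots\bar A^r.
\]
Thus \eqref{atoms} holds with $\nabla d^l_j$ in place of $A^l_j$. By Ramsey's theorem we may retain this and make the $\bar d^l$ mutually indiscernible over $M\bar c$. The variables in each atom are distinct, so Lemma~\ref{uniform} shows that $d^1_0,\dots,d^r_0$ witness $F^\varphi(\bar c)$. This contradicts the choice of $\bar c$.

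\medskip

The claim persists when $\theta$ is strengthened and $m$ is increased, so one choice works for the whole list. Only finitely many variables occur in the $\chi_R$, and their parameters from $M$ can be absorbed into $Y$. So the $\chi_R$ exhibit $\PP$ in $T_0$, using the relevant finite parts of $\nabla\bar a^u$ and $\nabla b_i$.
\end{proof}

We check in \S\ref{list} that the properties in Theorem~\ref{A}(1),(2) are given by self-similar configurations. In the simple case we also recover the description of forking in \cite{LSM}, without assuming $T_0\subseteq T$.

\begin{corollary}\label{forking}
Let $T_0$ be simple and $C$ a base. Small tuples $a,b$ are forking independent over $C$ in $T_+$ if and only if $\nabla a,\nabla b$ are forking independent over $C$ in $T_0$.
\end{corollary}

\begin{proof}
Forking independence in $T_0$ implies $\ind^0$ \cite[Theorem 5.3]{Ad09}, so we may assume that it equals $\ind^0$. As $T_+$ is simple, we may test dividing.

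Suppose $\nabla a\ind^0_C\nabla b$, and let $(b_i)$ be $C$-indiscernible with $b_0=b$. By simplicity of $T_0$ there is $A'\ind^0_C\bigcup_i\nabla b_i$ with $A'\nabla b_i\equiv^0_C\nabla a\nabla b$ for all $i$. Lemmas~\ref{realise} and~\ref{unique} give $a'$ with $a'b_i\equiv^+_Cab$ for all $i$. Conversely, full existence, Lemma~\ref{realise} and Erd\H os--Rado give a Morley sequence over $C$ starting with $b$. If $\tp_+(a/Cb)$ does not divide over $C$, we may take it $Ca$-indiscernible, and Lemma~\ref{basic}(2) applies.
\end{proof}

The strict order property involves inclusions between definable sets, and so does the coding of imaginaries. The next lemma treats both.

\begin{lemma}\label{separate}
Take $\pi,\varphi,q,\psi$ as in Lemma~\ref{uniform}, with $n=1$ and $q$ complete. Let $q_0=\tp_0(\nabla b/C)$ for $b\models q$. There are $\rho\in q_0$ and $m\geq1$ such that
\[
\rho(Y)\wedge\bigwedge_{i<m}\big(\psi(\nabla a_i,Y)\wedge\neg\psi(\nabla a'_i,Y)\big)
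\]
is inconsistent whenever $\bar a,\bar a'\models\pi$ and $\varphi(a_i,\UU_+)\subseteq\varphi(a'_j,\UU_+)$ for all $i,j$.
\end{lemma}

\begin{proof}
Suppose not. Consistency of the displayed formula is an $\L(C)$-condition on $\bar a,\bar a'$. So compactness gives two long sequences $(a_i)$ and $(a'_i)$, with the stated inclusions and with increasing $\omega$-subsequences realising $\pi$, and some $B\models q_0$ satisfying all $\psi(\nabla a_i,Y)$ and all $\neg\psi(\nabla a'_i,Y)$. By Lemma~\ref{basic}(1), pass to $\omega$-subsequences with $\nabla\bar a\ind^0_CB$ and $\nabla\bar a'\ind^0_CB\nabla\bar a$. Then $B\ind^0_C\nabla\bar a\nabla\bar a'$. By Lemma~\ref{realise} we may assume $B=\nabla b$ with $b\models q$. Lemma~\ref{uniform} gives $\varphi(a_i,b)\wedge\neg\varphi(a'_i,b)$ for large $i$, contradicting the inclusions.
\end{proof}

\begin{theorem}\label{sop}
If $T_0$ is NSOP, so is $T_+$. If $T_0$ is distal, so is $T_+$.
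\end{theorem}

\begin{proof}
\emph{NSOP.} Suppose $T_+$ has SOP. Take $\varphi$ and a sequence $(a_ib_i)$, indexed by the negative integers, such that the sets $\varphi(a_i,\UU_+)$ increase and $\varphi(a_j,b_i)$ holds exactly when $j>i$. Let $M$ be a model containing it. Generate a coheir sequence over $M$ from a limit type as $i\to-\infty$, and stretch it. This gives an $M$-indiscernible sequence $(a_ib_i)_{i\in\mathbb Q}$ with the same two properties, and $(a_i)_{i<\omega}$ is Morley over $M$ by Lemma~\ref{basic}(3).

Take $\psi,\rho,m$ from Lemmas~\ref{uniform} and~\ref{separate}, with $q=\tp_+(b_0/M)$. Then $\psi(\nabla a_j,\nabla b_0)$ fails for $j<0$ and holds for $j>0$. Consider the patterns of truth values of $\psi(\nabla a_j,Y)$, for $j=1,\dots,2m$, which are consistent with $\rho(Y)$. By indiscernibility $0^m1^m$ is consistent, while $1^m0^m$ is not, by Lemma~\ref{separate}.

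We finish with Shelah's argument \cite[II.4.7]{Sh}. Pass from the first pattern to the second by repeatedly changing $01$ to $10$. Consistency is first lost at some step, say at positions $s,s+1$. Let $\eta(Y)$ be the conjunction of $\rho$ with the conditions at the other positions. The sets defined by $\eta(Y)\wedge\psi(\nabla a_t,Y)$, for rational $t\in[s,s+1]$, strictly increase. So $T_0$ has SOP.

\emph{Distality.} We know that $T_+$ is NIP, and we use the external characterisation of distality \cite{Si}. Let $I+a+J$ be indiscernible, with $I,J$ dense and without endpoints, and let $I+J$ be indiscernible over $b$. We must show that $I+a+J$ is indiscernible over $b$.

By compactness, prefix an $\omega$-sequence $K$ while preserving both hypotheses, and let $C=\acl_+(K)$. Then $I+a+J$ is $C$-indiscernible and $I+J$ is $Cb$-indiscernible. The type of each term of $I+a+J$ over $C$ and the later terms is finitely satisfiable in $K$, so $\nabla(I+a+J)$ is independent over $C$. By distality of $T_0$ it is $\L_0$-indiscernible over $\nabla b$. By Lemma~\ref{basic}(2) it is independent from $\nabla b$ over $C$. Lemma~\ref{unique} now gives the conclusion.
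\end{proof}

We turn to imaginaries. The following lemma codes an equivalence class by a majority vote, as in the classical proof that stable types are definable.

\begin{lemma}\label{code}
Let $f$ be a $C$-definable function into a sort of $\UU_+^{\eq}$. Let $\bar a$ be Morley over $C$, of type $\pi$, with $f(a_i)=e$ for all $i$. There are $r<\omega$ and an $\L_0(C)$-formula $\chi(X_0,\dots,X_{r-1},Y)$ such that the sets $D(\bar a')=\chi(\nabla a'_0,\dots,\nabla a'_{r-1},\UU_0)$ satisfy
\[
D(\bar a')=D(\bar a'')\iff f(a'_0)=f(a''_0)\qquad\text{for all }\bar a',\bar a''\models\pi.
\]
If $T_0$ is rosy and $\ind^0$ implies thorn independence, then $e\in\acl^{\eq}_+(C)$.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{uniform} and~\ref{separate} to the formula $f(x)=f(y)$ and to $q=\tp_+(a_0/C)$. Put $r=2m-1$. Let $\chi$ say that $\rho(Y)$ holds and that $\psi(X_i,Y)$ holds for at least $m$ values of $i<r$.

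Suppose $f(a'_0)=f(a''_0)$. An element of $D(\bar a')\setminus D(\bar a'')$ would satisfy $\rho$, together with $m$ of the formulas $\psi(\nabla a'_i,Y)$ and $m$ of the formulas $\neg\psi(\nabla a''_i,Y)$. This contradicts Lemma~\ref{separate} for suitable subsequences. By symmetry, $D(\bar a')=D(\bar a'')$. In particular, $D$ is unchanged on passing to a tail.

Suppose $f(a'_0)\neq f(a''_0)$. By Lemma~\ref{uniform}, $\psi(\nabla a'_i,\nabla a'_0)$ holds and $\psi(\nabla a''_i,\nabla a'_0)$ fails for all large $i$. Passing to tails shows that $\nabla a'_0\in D(\bar a')\setminus D(\bar a'')$.

For the last assertion, $D(\bar a')$ is definable over each of $(\nabla a'_i)_{i<r}$ and $(\nabla a'_i)_{r\leq i<2r}$. These are independent over $C$, so its code lies in $\acl_0^{\eq}(C)$ by Fact~\ref{rosy}(1). Hence $e$ has boundedly many conjugates over $C$.
\end{proof}

\begin{theorem}\label{rosytransfer}
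If $T_0$ is rosy, so is $T_+$.
\end{theorem}

\begin{proof}
Definition~\ref{like} remains true when $\ind^0$ is strengthened. By Lemma~\ref{basic}(4) we may therefore assume that $\ind^0$ implies thorn independence.

Suppose $T_+$ is not rosy. By compactness, take a tree as in Fact~\ref{rosy}(2) indexed by $X^{<\lambda}$, with $|X|=\kappa^+$. Let $Z_\tau$ be the set of realisations of the formulas along $\tau$. Lemma~\ref{local} gives $\tau$, $M$ and $\pi$. Put $C=\acl_+(Mc_\tau)$, and let
\[
H(a)=\{e:\ \models\theta(e,c_\tau)\wedge\delta(a,e)\},
\]
a set of size less than $k$.

Fix $u\in X$. There is a $C$-indiscernible $\bar a\models\pi$ with $e_{\tau,u}\in H(a_i)$ for all $i$. By the $\Delta$-system lemma and indiscernibility, $H(a_i)\cap H(a_j)$ is the same finite set for all $i<j$. By Lemma~\ref{basic}(2), $C$ and the $\nabla_Ma_i$ form an independent family over $M$. By Lemma~\ref{unique},
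\[
\langle Ca_{2i}a_{2i+1}\rangle_\L=\langle C,\nabla_Ma_{2i},\nabla_Ma_{2i+1}\rangle_{\L_0},
\]
so $(a_{2i}a_{2i+1})_{i<\omega}$ is Morley over $C$. Apply Lemma~\ref{code} with $f(x,x')$ the code of $H(x)\cap H(x')$. It follows that $e_{\tau,u}\in\acl_+^{\eq}(C)$. This puts $\kappa^+$ distinct elements in a set of size at most $\kappa$, a contradiction.
\end{proof}

The last proof of this section uses Adler's observation that, under the intersection property, an indiscernible sequence is independent over its kernel \cite{Ad05}. See \cite{Yo} for an earlier use of that property to eliminate imaginaries geometrically.

\begin{theorem}\label{ei}
Suppose $T_0\subseteq T_+$ and $\ind^0$ has the intersection property. Then every $e\in\UU_+^{\eq}$ is interdefinable with an imaginary of the $\L_0$-reduct of $\UU_+$. If in addition $T_0$ is rosy and $\ind^0$ implies thorn independence, then $e$ is interalgebraic with a real tuple.
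\end{theorem}

\begin{proof}
Write $e=f(a)$ with $a$ real and $f$ definable over $\emptyset$. Put $E=\acl_+^{\eq}(e)$ and $C=E\cap\UU_+$, and take $(a_i)_{i\in\mathbb Q}$ from Lemma~\ref{kernel}. Then $f(a_i)=e$ for all $i$. The sets $C_1=\acl_+(Ca_{<0})$ and $C_2=\acl_+(Ca_{>0})$ meet in $C$. They are $\acl_0$-closed, since $\UU_+\prec_{\L_0}\UU_0$.

Over any finite subset of $C_1\cup C_2$, the terms $a_i$ with $i$ near $0$ are indiscernible. So $\tp_0(\nabla_Ca_0/C_1C_2)$ is finitely satisfiable in each of $C_1$ and $C_2$. Lemma~\ref{basic}(3) and the intersection property give $\nabla_Ca_0\ind^0_CC_1C_2$. Hence $\bar a=(a_i)_{i<\omega}$ is Morley over $C$.

Apply Lemma~\ref{code}. Its last assertion gives the last assertion of the theorem. In general, the code $d$ of $D(\bar a)$ is an imaginary of the $\L_0$-reduct of $\UU_+$, and an automorphism of $\UU_+$ over $C$ fixes $d$ exactly when it fixes $e$. So for some finite $c\subseteq C$ we have $e\in\dcl_+^{\eq}(c,d)$ and $(c,d)\in\acl_+^{\eq}(e)$. The finite set of conjugates of $(c,d)$ over $e$ is coded by an $\L_0$-imaginary, and this code is interdefinable with $e$.
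\end{proof}

\section{Examples}

\subsection{Self-similar configurations}\label{list}

To complete the proof of Theorem~\ref{A}, we show that failure of each property in (1) and (2) amounts to exhibiting one of a family of self-similar configurations. Definitions are collected in \cite{Kim,DM}; for BTP we use the one in \cite{KR}.

\smallskip

\emph{One index.} We have already treated SOP$_n$ for $n\geq3$. Forbidding the $2$-cycle instead gives the order property.

For IP$_k$, with $k\geq1$, let $X$ be the disjoint union of all finite structures with two disjoint relations $R^+,R^-$ on injective $(k+1)$-tuples. Forbid $\exists\bar x\,(R^+(\bar x)\wedge R^-(\bar x))$. Concatenating the variables of a formula into one tuple shows that this configuration expresses IP$_k$. In $\PP^2$, the tuples related at the root have distinct first coordinates, and the other related tuples have equal first coordinates. So $R^+$ and $R^-$ stay disjoint when all indices are identified, which gives self-similarity.

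For FOP$_k$, with $k\geq2$, keep only the finite structures admitting maps $f,g$ into a linear order with $g(v)\leq f(\bar u)$ for $(\bar u,v)\in R^+$, and $g(v)>f(\bar u)$ for $(\bar u,v)\in R^-$. On $\PP^2$ use lexicographically ordered values. Send $(v,v')$ to $(g(v),g(v'))$. Send a $k$-tuple with first coordinates $\bar u$ and second coordinates $\bar u'$ to $(g(u),f(\bar u'))$ if $\bar u$ is constantly $u$, and to $(f(\bar u),\infty)$ otherwise. These maps satisfy the required inequalities.

\smallskip

\emph{Patterns of consistency.} The remaining properties ask for instances $\varphi(x,b_i)$, $i\in I$, such that certain sets of instances are consistent and certain sets of a fixed finite size are inconsistent. Let $X$ consist of the finite subsets of the former sets, let $R$ be membership, and forbid a common solution to each of the latter.

Call a map \emph{admissible} if it sends forbidden sets to forbidden sets. Given a finite $I_0\subseteq I$, it suffices to find admissible maps $g,g_S:I_0\to I$ such that $g(S)\cup g_S(S')\in X$ for all $S,S'\in X$ contained in $I_0$. The morphism then sends the point $(S,S')$ to this union, after intersecting $S$ and $S'$ with $I_0$. For $S=\emptyset$ let $g_S$ be the identity. Otherwise use the following maps, with $N$ large in terms of $I_0$.
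\begin{itemize}
\item For TP, TP$_1$, SOP$_1$, SOP$_2$ and BTP, let $g$ be the identity and $g_S(\eta)=\nu^\frown\eta$, where $\nu$ is the last node of $S$.
\item For TP$_2$ and grids (GP), let $g$ be the identity and $g_S$ translation by $(N,N)$.
\item For ATP, let $g(\eta)=0^\frown\eta$ and $g_S(\eta)=1^\frown\eta$.
\item For CTP, let $\tilde\eta$ be $\eta$ with a $1$ inserted before each entry. Put $g(\eta)=\tilde\eta^\frown1$ and $g_S(\eta)=\tilde\nu^\frown0^\frown\eta$, where $\nu$ is lexicographically least in the descending comb $S$.
\item For weaves (WP), put $g(\eta)=(\eta|N)^\frown(0,0)^\omega$ and $g_S(\eta)=(\nu|N)^\frown(1,0)^\frown\eta$, where $\nu$ is lexicographically greatest in $S$.
\item For PM$^{(k)}$, the set $I$ is the generic $k$-hypergraph and $X$ consists of its finite cliques. Let $g$ be the identity. Let $g_S$ be an isomorphism onto a disjoint copy of $I_0$ such that every $k$-subset of the union which meets both copies is an edge.
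\end{itemize}
With Theorems~\ref{transfer}, \ref{sop} and~\ref{rosytransfer}, this proves Theorem~\ref{A}. Theorem~\ref{B} is contained in Theorem~\ref{ei}.

\subsection{Fields with operators}

Let $T_0$ be as in Corollary~\ref{C}. Present it in the language of fields with constants for $\dcl(\emptyset)$ and a predicate for each formula. Then $\acl_0$ of a substructure is its relative algebraic closure as a field, and algebraic independence of generated substructures is an independence relation $\ind^0$. Adding finitely many derivations to $T_0$, commuting or not, gives a derivation-like theory \cite[\S4.2]{LSM}, \cite{FKM}. Its model companion exists and contains $T_0$ \cite{FT1}.

\begin{proof}[Proof of Corollary~\ref{C}]
We check the intersection property. Let $C_1,C_2\subseteq B$ be $\acl_0$-closed; we may assume $B$ is too. Let $a$ be a finite tuple with $a\ind^0_{C_j}B$ for $j=1,2$. The extension $\UU_0/B$ is regular, so the locus of $a$ over $B$ is absolutely irreducible. Its field of definition lies in $B$ and is algebraic over each $C_j$, so it lies in $C_1\cap C_2$. Thus $a\ind^0_{C_1\cap C_2}B$, and Theorem~\ref{ei} gives (1).

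If $T_0$ is rosy, then it is superrosy of thorn rank one by \cite[Theorem A(3)]{FKM}. So $\ind^0$ is thorn independence on real sets, and Theorem~\ref{ei} gives (2).
\end{proof}

The same proof applies to the $\mathcal D$-fields of \cite[\S4.2]{LSM} whenever their model companion exists. We record two consequences. First, if $T_0$ is rosy, then its expansion by $m$ commuting generic derivations is superrosy of thorn rank $\omega^m$. This is \cite[Theorem C(2)]{FKM}, whose hypothesis on imaginaries now always holds. Second, Johnson and Ye \cite{JY} construct algebraically bounded fields which are NSOP$_4$ and have SOP$_3$. Their expansions by generic derivations have the same two properties.

\subsection{Failure without quantifier elimination}

\begin{proof}[Proof of Theorem~\ref{D}]
For a set $V$ of variables, we define a many-sorted structure $W(V)$. It has a sort $V\cup\{*\}$. For each formula $\phi(x_1,\dots,x_n)$ in the language of $S$, with $n\geq1$, it has a sort $P_\phi$ consisting of $*$ and the formal expressions $[\phi(\bar v)]$, $\bar v\in V^n$. The language $\L=\L_0$ has constants for the elements $*$, and the coordinate maps $P_\phi\to V\cup\{*\}$. It also has a function for each implication
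\[
\phi_1(\bar z_1)\wedge\dots\wedge\phi_m(\bar z_m)\to\phi_0(\bar z_0)\qquad(m\geq0)
\]
provable in $S$, where the $\bar z_j$ are tuples from a list $\bar z$. Substituting $\bar v$ for $\bar z$, this function sends $(\bar v,[\phi_1(\bar v_1)],\dots,[\phi_m(\bar v_m)])$ to $[\phi_0(\bar v_0)]$. It sends all other inputs to $*$.

Let $T_0$ be the theory of $W(V)$ for infinite $V$. Each $P_\phi$ is a copy of $V^n\cup\{*\}$, and all the functions are definable from equality of coordinates. So $T_0$ is stable and eliminates quantifiers. A substructure $A$ is a pair $(V_A,\Gamma_A)$, where $\Gamma_A$ is a set of expressions in the variables $V_A$ which is closed under consequence modulo $S$. We have $\acl_0(A)=\dcl_0(A)=W(V_A)$. Forking independence of $A$ and $B$ over a common substructure $C$ says that $V_A\cap V_B=V_C$.

Let $T$ be $T_0^\forall$ together with the axiom $P_{x\neq x}=\{*\}$. Its models are the substructures $A$ with $\Gamma_A$ consistent. Take $A,B,C$ as in Definition~\ref{like}. Relative closedness says that $\Gamma_A$ and $\Gamma_B$ both restrict to $\Gamma_C$ on $V_C$. Realise $\Gamma_C$ in a saturated model of $S$. As $\Gamma_A$ is closed under conjunction and existential quantification, and $S$ is complete, this assignment extends to a realisation of $\Gamma_A$. It likewise extends to one of $\Gamma_B$. Since $V_A\cap V_B=V_C$, the set $\Gamma_A\cup\Gamma_B$ is consistent, so $\langle A,B\rangle_{\L_0}\models T$. This proves (i). Condition (ii) is trivial because $\L=\L_0$.

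For $N\models S$ and a surjection $f:V\to N$ with infinite fibres, put
\[
N^f=\big(V,\{[\phi(\bar v)]:N\models\phi(f(\bar v))\}\big).
\]
These structures form an elementary class. The axioms add to $T$ that $V$ is nonempty, that $\Gamma$ is complete and has witnesses for its existential formulas, and that the classes of the relation $[v=w]\in\Gamma$ are infinite. Let $T_+$ be their theory. Every model of $T$ embeds in some $N^f$. By back-and-forth, the type of a tuple $\bar v$ in $N^f$ is determined by its equalities and by $\tp^N(f(\bar v))$. Embeddings between these structures preserve both, and the other sorts are determined by their coordinates. So $T_+$ is model complete, and it is the model companion of $T$. Finally, $N^f$ interprets $N$, and $\dcl_0(N^f)=W(V)\models T_0$.
\end{proof}

If $S$ is true arithmetic, then $T_+$ fails every property in Theorem~\ref{A}. The gap in \cite{LSM} is in the proof of Lemma 3.6. That proof takes two models of $T_+$ containing $A$ to meet $\acl_0(A)$ in isomorphic sets, which can fail when $T_0\not\subseteq T_+$.

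\subsection{The other hypotheses}

In each example below, $T_0\subseteq T_+$ and $T_+$ eliminates quantifiers.

\begin{example}[Local character]
Let $T_0$ be the theory of the random graph. Let $\ind^0$ be free amalgamation, which satisfies every axiom of an independence relation except local character. Let $T$ add a triangle-free set $P$ of edges. A free amalgam has no new edges, so $T$ is derivation-like. Its model companion is the theory of the Fra\"\i ss\'e limit, where $P$ is the generic triangle-free graph. Thus $T_0$ is simple and $T_+$ is not.
\end{example}

\begin{example}[The intersection property]
Let $T_0$ be the theory of an equivalence relation $E$ with infinitely many classes, all infinite, and let $\ind^0$ be forking independence. Let $T$ add an equivalence relation $E'$ splitting each $E$-class into at most two parts. If $A\ind^0_CB$, every class meeting both $A$ and $B$ meets $C$. So $E'$ extends uniquely to $A\cup B$, and $T$ is derivation-like. In $T_+$ each class has two infinite parts. An $\L_0$-imaginary definable over an $E'$-class is definable over the surrounding $E$-class, while the $E'$-class itself is not. So the conclusion of Theorem~\ref{B} fails.
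\end{example}

\begin{example}[Self-similarity]
For each $g$ there are $\varepsilon>0$ and arbitrarily large $n$-vertex graphs of girth greater than $g$ and minimum degree at least $n^\varepsilon$. Choose finite graphs $G_d$, $d\geq1$, with $n_d\geq 3$ vertices and minimum degree at least $(\log n_d)^2$, such that $n_{d+1}\geq2n_d$ and $G_{d+1}$ has girth greater than $n_d^3$. Let $G$ be their disjoint union. Name every vertex. For $j\leq l$, add a function giving the $j$-th vertex on the path of length $l$ from $x$ to $y$ when there is exactly one such path, and giving $x$ otherwise. Let $T_0$ be the resulting theory.

A model of $T_0$ consists of $G$ and a forest with infinite degrees. A substructure consists of $G$ and a convex part of the forest. Back-and-forth gives quantifier elimination, and shows that types are determined by distances and by equalities with constants. The theory is stable, and substructures are algebraically closed. They are independent over a common substructure $C$ exactly when every path between them meets $C$.

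Choose a set $P$ of edges of $G$ by independent fair coin tosses. Let $T$ add to $T_0$ a predicate for a set of edges which agrees with $P$ on $G$. The union of independent substructures is a substructure with no new edges, so $T$ is derivation-like. By Chernoff's bound and Borel--Cantelli, the minimum degrees of $P$ and of its complement in $G_d$ almost surely tend to infinity. The same back-and-forth then shows that $T_+=\operatorname{Th}(G,P)$ eliminates quantifiers and is the model companion of $T$.

Let $\PP$ have one index and the vertices of $G$ as points. Put $R^+=P$, let $R^-$ consist of the other edges, and forbid a pair satisfying both. Then $T_+$ exhibits $\PP$. If $T_0$ does, there are a formula $\chi(x,x')$ without parameters and tuples $a_v$ such that $\chi(a_u,a_v)$ defines $P$ on the edges of $G$.

Fix $\chi$. It depends only on finitely many constants and on distances up to some $r$. For large $d$, consider the $m=|x|n_d$ coordinates of $(a_v)_{v\in G_d}$. Those in $G_1\cup\dots\cup G_d$ have at most $2n_d$ possible values each. The others, together with the paths of length at most $r$ between them, form a graph with $O(rm^2)$ vertices. By the girth condition this graph is a forest. Its leaves are among the coordinates, so it comes from a forest with at most $2m$ vertices by replacing edges with paths of length at most $r$. Hence $\chi$ can define only $2^{O(n_d\log n_d)}$ sets of edges of $G_d$ in this way. But $G_d$ has at least $n_d(\log n_d)^2/2$ edges, so the probability that $\chi$ works is zero. There are countably many $\chi$. So almost surely $T_0$ does not exhibit $\PP$.
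\end{example}

\begin{thebibliography}{99}
\bibitem{Ad05} H. Adler, \emph{Explanation of independence}, PhD thesis, Freiburg, 2005.
\bibitem{Ad09} H. Adler, \emph{A geometric introduction to forking and thorn-forking}, J. Math. Log. 9 (2009).
\bibitem{Bai} M. Bailetti, \emph{A walk on the wild side: notions of maximality in first-order theories}, arXiv:2409.19236.
\bibitem{CKP} P. Cubides Kovacsics and F. Point, \emph{Topological fields with a generic derivation}, Ann. Pure Appl. Logic 174 (2023).
\bibitem{DM} G. Day and S. Mutchnik, \emph{On the notion of a patterning property in model theory}, arXiv:2606.18533.
\bibitem{EO} C. Ealy and A. Onshuus, \emph{Characterizing rosy theories}, J. Symb. Log. 72 (2007), 919--940.
\bibitem{FKM} A. Fornasiero, E. Kaplan and A. Matthews, \emph{Geometric fields, ranks, and generic derivations}, arXiv:2605.22725.
\bibitem{FT1} A. Fornasiero and G. Terzo, \emph{Generic derivations on algebraically bounded structures}, J. Symb. Log.
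\bibitem{FT2} A. Fornasiero and G. Terzo, \emph{Generic derivations on algebraically bounded structures II. Model theoretical properties}, preprint.
\bibitem{GPS} V. Guingona, M. Parnes and L. Scow, \emph{Products of classes of finite structures}, arXiv:2111.08120.
\bibitem{Han} J. Hanson, \emph{Bounded ultraimaginary independence and its total Morley sequences}, Model Theory 3 (2024).
\bibitem{JY} W. Johnson and J. Ye, \emph{Curve-excluding fields}, preprint, 2023.
\bibitem{KK} E. Kaplan and C. Kesting, \emph{Generic derivations, differential largeness, and NTP$_2$}, arXiv:2508.13919.
\bibitem{Kim} J. Kim, \emph{$n$-variable theorems for dividing lines characterized by positive consistency-inconsistency configurations, and their applications to preservation problems}, arXiv:2609.36394.
\bibitem{KR} A. Kruckman and N. Ramsey, \emph{A new Kim's lemma}, Model Theory 3 (2024).
\bibitem{LSM} O. Le\'on S\'anchez and S. Mohamed, \emph{Neostability transfers in derivation-like theories}, Model Theory 4 (2025), 177--201; arXiv:2409.11248.
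\bibitem{On} A. Onshuus, \emph{Properties and consequences of thorn-independence}, J. Symb. Log. 71 (2006).
\bibitem{Sh} S. Shelah, \emph{Classification theory}, second edition, North-Holland, 1990.
\bibitem{Si} P. Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013).
\bibitem{Yo} I. Yoneda, \emph{Some remarks on CM-triviality}, J. Math. Soc. Japan 61 (2009).
\end{thebibliography}

\end{document}
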